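\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{refthm}{Theorem}
\renewcommand{\therefthm}{\Alph{refthm}}
\newtheorem*{ryabykhthm}{Ryabykh's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bp}{\mathcal{P}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lap}{\partial\bar\partial}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}

\begin{document}

\title[The Sharp Range of Ryabykh's Theorem]{Extremal Problems in Bergman Spaces and the Sharp Range of Ryabykh's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and $1/p+1/q=1$, and let $F$ be the extremal function in the Bergman space $A^p$ for a functional with kernel $k\in A^q$. For $q\le q_1<\infty$, it is known that $F\in H^{(p-1)q_1}$ if and only if $k\in H^{q_1}$. We prove that for $1\le q_1<\infty$ this equivalence holds for all kernels precisely when $q_1>q/4$, which answers a question of Ferguson. If $p<2$, the same criterion applies to all $q_1>0$, and below the threshold $F$ may belong to no Hardy space at all. If $p>2$, we obtain the equivalence for all $q_1>q/2$.
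\end{abstract}

\maketitle

Let $\sigma$ be area measure on the unit disc $\D$, normalized to have total mass one. The Bergman space $A^p$ consists of the analytic functions in $L^p(\sigma)$. Throughout, $1<p<\infty$ and $q=p/(p-1)$. The bounded linear functionals on $A^p$ are those of the form
\[
\phi(f)=\int_\D f\conj{k}\,d\sigma
\]
with a kernel $k\in A^q$. If $k\ne0$, exactly one function $F$ of unit norm in $A^p$ satisfies $\phi(F)=\|\phi\|$. It is called the extremal function for $k$.

We ask for which exponents $q_1$ it is true, for every nonzero $k\in A^q$, that
\begin{equation}\label{equiv}\tag{$*$}
k\in H^{q_1}\quad\Longleftrightarrow\quad F\in H^{(p-1)q_1}.
\end{equation}
Ryabykh \cite{Ryabykh} proved the forward implication for $q_1=q$. Ferguson proved \eqref{equiv} for $q\le q_1<\infty$, first when $p$ is an even integer \cite{F2} and later for every $p$ \cite{F3,F4}. He asked whether the forward implication persists for $1<q_1<q$ \cite[Section 5, Problem 5]{F3}. We prove the following.
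\begin{itemize}
\item For $1\le q_1<\infty$, the equivalence \eqref{equiv} holds if and only if $q_1>q/4$. Thus Ferguson's question has a positive answer when $p\ge4/3$ and a negative one when $p<4/3$.
\item For $p<2$, the condition $q_1>q/4$ is necessary and sufficient among all $0<q_1<\infty$. There is a kernel lying in $H^{q_1}$ for every $q_1<q/4$ whose extremal function lies in no Hardy space.
\item For $p>2$, the equivalence holds for all $q/2<q_1<\infty$, a range that includes exponents less than $1$.
\end{itemize}

The main tools are a positivity argument applied to Ferguson's identity for $|F|^p$, and a maximum principle for Bergman kernels with logarithmically superharmonic weights. We do not determine the exact threshold below $1$ when $p>2$.

\section{Extremal Problems and Earlier Results}

We write $m$ for normalized arc length on the unit circle $\T$, and $M_r(f,x)$ for the $L^r(m)$ mean of $\zeta\mapsto f(x\zeta)$. The Hardy space $H^r$, $0<r\le\infty$, consists of the analytic functions with $\|f\|_{H^r}=\sup_{x<1}M_r(f,x)<\infty$. This quantity is lower semicontinuous under locally uniform convergence. We use the basic theory in \cite{Duren,DS} freely, including the continuous inclusion $H^r\subset A^{2r}$. A function is analytic in $\conj\D$ if it is analytic in a neighborhood of $\conj\D$. Unless otherwise indicated, constants $C$ depend only on the exponents involved.

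Put $\partial=\partial/\partial z$, $\dbar=\partial/\partial\bar z$ and $\langle f,g\rangle=\int_\D f\conj g\,d\sigma$. For $u\in C^1(\conj\D)$ the Cauchy-Green theorem reads
\[
\int_\D\partial u\,d\sigma=\int_\T u\bar z\,dm,\qquad
\int_\D\dbar u\,d\sigma=\int_\T uz\,dm .
\]
In particular, if $g\in H^1$, and $h\in C^1(\conj\D)$ is analytic in $\D$, then
\begin{equation}\label{pairing}
\langle g,(zh)'\rangle=\int_\T g\conj h\,dm .
\end{equation}

The Szeg\H{o} projection of $L^2(m)$ onto $H^2$ is denoted by $S$. The Bergman projection of $\Psi\in L^1(\sigma)$ is
\[
\bp\Psi(w)=\langle\Psi,K_w\rangle,\qquad K_w(z)=(1-\bar wz)^{-2}.
\]
It satisfies $\langle\bp\Psi,h\rangle=\langle\Psi,h\rangle$ for polynomials $h$. For $1<r<\infty$ it is bounded on $L^r(\sigma)$, and testing against polynomials gives
\begin{equation}\label{module}
\bp(\conj v\,\bp\Psi)=\bp(\conj v\,\Psi),\qquad v\in H^\infty,\ \Psi\in L^r(\sigma).
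\end{equation}

It is convenient to work with the nonlinear map
\[
\Lambda F=\bp\bigl(|F|^{p-2}F\bigr),
\]
which is continuous from $A^p$ to $A^q$ and positively homogeneous of degree $p-1$. The next theorem restates the standard characterization of extremal functions \cite[p.~55]{Shapiro}, together with their continuous dependence on the kernel \cite[Theorem 3.1]{F1}.

\begin{refthm}\label{char}
The map $\Lambda$ is a homeomorphism of $A^p$ onto $A^q$. If $\phi\neq0$ has kernel $k$, then $F\in A^p$ is the extremal function for $k$ if and only if $\Lambda F=k/\|\phi\|$.
\end{refthm}

Recall also that $\|\phi\|\le\|k\|_{A^q}\le C\|\phi\|$. In this notation the earlier results take the following form.

\begin{ryabykhthm}[\cite{Ryabykh}, with the bound from \cite{F1}]
If $F\in A^p$ and $\Lambda F\in H^q$, then $F\in H^p$ and $\|F\|_{H^p}^{p-1}\le C\|\Lambda F\|_{H^q}$.
\end{ryabykhthm}

\begin{refthm}[Ferguson \cite{F2,F3,F4}]\label{ferguson}
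Let $F\in A^p$ and $p_1=(p-1)q_1$. If $q\le q_1<\infty$ and $\Lambda F\in H^{q_1}$, then $F\in H^{p_1}$. If $1<q_1<\infty$ and $F\in H^{p_1}$, then $\Lambda F\in H^{q_1}$.
\end{refthm}

The second assertion is stated in \cite{F4} for all positive exponents, but the proof there uses duality and requires $q_1>1$. We will use Ryabykh's theorem, but not Theorem \ref{ferguson}.

Our arguments need two lemmas, which are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{upper}
Let $1/2<r<\infty$.
\begin{enumerate}
\item[(i)] If $0<r_1,r_2<\infty$ and $1/r=1/r_1+1/r_2$, then for $u\in H^{r_1}$ and $v\in H^{r_2}$,
\[
\|\bp(u\conj v)\|_{H^r}\le C\|u\|_{H^{r_1}}\|v\|_{H^{r_2}}.
\]
\item[(ii)] If $v$ is analytic in $\conj\D$, then $u\mapsto\bp(u\conj v)$ is bounded on $H^r$.
\item[(iii)] If $F\in H^{(p-1)r}$, then $\|\Lambda F\|_{H^r}\le C\|F\|_{H^{(p-1)r}}^{p-1}$.
\end{enumerate}
\end{lemma}

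In each case the function being projected lies in $L^{2r}(\sigma)\subset L^1(\sigma)$. Part (i) is a Hardy space form of the estimate for Calder\'on's commutator \cite{Calderon}, for which the range $r>1/2$ goes back to C.~P.~Calder\'on \cite{CPC}. For $r>1$, part (iii) is the result of \cite{F4}.

\begin{lemma}\label{lower}
Let $1/2<t\le1$ and $0<a<1/2$. Let $B$ be a Blaschke product, let $f\in H^\infty$, and suppose that $g=\bp(|B|^{-2a}Bf)$ is a polynomial. Then
\[
\|f\|_{H^t}\le C\|g\|_{H^t},
\]
where $C$ depends only on $t$.
\end{lemma}

\section{The Boundary Identity}

The following identity is due to Ferguson, who proved it for even integers $p$ \cite[Theorem 2.1]{F2}, and for all $p$ when $k$ is a polynomial \cite[Theorem 2.1]{F3}. Lemma \ref{upper} lets his computation go through in general.

\begin{theorem}\label{identity}
Let $F\in A^p$, and suppose that $k=\Lambda F\in H^q$. Then for every polynomial $h$,
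\begin{equation}\label{id}
\int_\T|F|^ph\,dm=\frac p2\int_\T hF\conj k\,dm+\Bigl(1-\frac p2\Bigr)\int_\D(zh)'F\conj k\,d\sigma .
\end{equation}
\end{theorem}

\begin{proof}
First let $F$ be analytic in $\conj\D$. Then $|F|^p\in C^1(\conj\D)$, and the Cauchy-Green theorem gives
\begin{align*}
\int_\T|F|^ph\,dm&=\int_\D\partial\bigl(zh|F|^p\bigr)\,d\sigma
=\Bigl\langle(zh)'F+\frac p2zhF',\,|F|^{p-2}F\Bigr\rangle\\
&=\Bigl\langle\frac p2(zhF)'+\Bigl(1-\frac p2\Bigr)(zh)'F,\,k\Bigr\rangle .
\end{align*}
By \eqref{pairing}, this is \eqref{id}.

In general $F\in H^p$ by Ryabykh's theorem, so the dilations $F_x(z)=F(xz)$ tend to $F$ in $H^p$ as $x\to1$. The functions $\Lambda F_x$ tend to $k$ in $A^q$ and are bounded in $H^q$ by Lemma \ref{upper}(iii). Hence they tend to $k$ weakly in $H^q$, and each term of \eqref{id} passes to the limit.
\end{proof}

The next corollary is known (see \cite{KS,F3}).

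\begin{corollary}\label{bounded}
If $F\in A^p$ and $k=\Lambda F$ is a polynomial, then $F\in H^\infty$.
\end{corollary}

\begin{proof}
The right side of \eqref{id} vanishes for $h=z^n$ with $n>\deg k$. So the real function $|F|^p$ is a trigonometric polynomial on $\T$. Since $F\in H^p$, it follows that $F\in H^\infty$.
\end{proof}

The continuity argument of \cite[Theorem 2.3]{F2} now also applies to all $p$, which was left open in \cite{F3}.

\begin{corollary}
The map $\Lambda^{-1}$ is continuous from $H^q$ to $H^p$.
\end{corollary}

\begin{proof}
Let $k_n\to k$ in $H^q$. The functions $F_n=\Lambda^{-1}k_n$ are bounded in $H^p$ and tend to $F=\Lambda^{-1}k$ in $A^p$, hence weakly in $H^p$. By \eqref{id} with $h=1$, we have $\|F_n\|_{H^p}\to\|F\|_{H^p}$. Uniform convexity gives convergence in norm.
\end{proof}

For $q_1<q$ we must estimate $|F|^p$ in $L^r$ with $r<1$, where duality is unavailable. We use instead the fact that $|F|^p$ is nonnegative. The next lemma is a quantitative form of the theorem of Helson and Sarason \cite{HS} and Neuwirth and Newman \cite{NN} that nonnegative $H^{1/2}$ functions are constant. The proof follows the subharmonic function method of Pichorides \cite{Pich}.

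\begin{lemma}\label{positive}
Let $1/2<r<\infty$. Suppose that $W,E\in L^1(m)$, that $W\ge0$, and that $W-E$ is the boundary function of some $G\in H^1$ with $G(0)=0$. Then $\|W\|_{L^r}\le C\|E\|_{L^r}$.
\end{lemma}

\begin{proof}
If $r>1$, the theorem of M.~Riesz gives $\|G\|_{H^r}\le C\|\Ip G\|_{L^r}\le C\|E\|_{L^r}$, which suffices.

Let $r\le1$, and define $u(-xe^{i\theta})=x^r\cos r\theta$ for $x\ge0$ and $|\theta|\le\pi$. This continuous function is subharmonic in the plane. For $r=1$ it is harmonic. For $r<1$ it is harmonic off $[0,\infty)$, it is the maximum of two harmonic branches near each point of $(0,\infty)$, and its means on circles about $0$ are positive.

Since $u$ is homogeneous of degree $r\le1$ and locally Lipschitz away from $0$, we have $|u(\xi)-u(\eta)|\le C|\xi-\eta|^r$. We may therefore pass to the boundary in the mean value inequality for $u\circ G$, and obtain
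\[
0=u(G(0))\le\int_\T u(W-E)\,dm\le\cos(\pi r)\int_\T W^r\,dm+C\int_\T|E|^r\,dm .
\]
As $\cos(\pi r)<0$, the lemma follows.
\end{proof}

\section{The Size of the Extremal Function}

We now prove the forward implication in \eqref{equiv}.

\begin{theorem}\label{direct}
Suppose that $q/2<q_1<\infty$, or that $p<2$ and $q/4<q_1\le q/2$. Let $p_1=(p-1)q_1$. If $F\in A^p$ and $k=\Lambda F\in H^{q_1}$, then $F\in H^{p_1}$ and
\begin{equation}\label{directest}
\|F\|_{H^{p_1}}^{p-1}\le C\|k\|_{H^{q_1}} .
\end{equation}
\end{theorem}

\begin{proof}
By dilating $k$ and then truncating the Taylor series, we find polynomials $k_n$ that tend to $k$ in both $A^q$ and $H^{q_1}$. By Theorem \ref{char}, $\Lambda^{-1}k_n\to F$ locally uniformly. So it suffices to prove \eqref{directest} when $k$ is a nonzero polynomial. Then $F\in H^\infty$ by Corollary \ref{bounded}, and $0<\|F\|_{H^{p_1}}<\infty$.

\smallskip
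\emph{Case 1: $q_1>q/2$.} Put $r=q_1/q=p_1/p$, so that $r>1/2$ and $1/r=1/p_1+1/q_1$. Let $Q=\bp(k\conj F)$. This is a polynomial, since $\langle k,z^nF\rangle=0$ for $n>\deg k$. By \eqref{pairing}, for every polynomial $h$,
\[
\int_\D(zh)'F\conj k\,d\sigma=\langle(zh)',Q\rangle=\int_\T h\conj Q\,dm .
\]
Thus \eqref{id} says that $\int_\T(|F|^p-E)h\,dm=0$ for every polynomial $h$, where
\[
E=\frac p2F\conj k+\Bigl(1-\frac p2\Bigr)\conj Q .
\]
Hence $|F|^p-E$ is the boundary function of an $H^1$ function vanishing at the origin. Lemma \ref{positive}, H\"older's inequality and Lemma \ref{upper}(i) give
\[
\|F\|_{H^{p_1}}^p=\bigl\||F|^p\bigr\|_{L^r}\le C\|E\|_{L^r}\le C\|F\|_{H^{p_1}}\|k\|_{H^{q_1}},
\]
and \eqref{directest} follows.

\smallskip
\emph{Case 2: $p<2$ and $q/4<q_1\le q/2$.} Put $a=1-p/2$ and $t=2q_1/q=2p_1/p$. Then $0<a<1/2$, $1/2<t\le1$, and
\[
\frac1t=\frac1{q_1}+\frac a{p_1}.
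\]
Factor $F=BF_0$, where $B$ is a Blaschke product and $F_0\in H^\infty$ has no zeros. Using one branch of $\log F_0$, define the bounded functions $f=F_0^{p/2}$ and $v=F_0^a$. Then
\[
\conj v\,|F|^{p-2}F=|B|^{-2a}Bf .
\]
By \eqref{module}, $\bp(|B|^{-2a}Bf)=\bp(k\conj v)$, which is again a polynomial. Lemmas \ref{lower} and \ref{upper}(i) now give
\[
\|F\|_{H^{p_1}}^{p/2}=\|f\|_{H^t}\le C\|\bp(k\conj v)\|_{H^t}
\le C\|k\|_{H^{q_1}}\|v\|_{H^{p_1/a}}=C\|k\|_{H^{q_1}}\|F\|_{H^{p_1}}^{a}.
\]
Since $p/2-a=p-1$, this is \eqref{directest}.
\end{proof}

Lemma \ref{upper}(iii) gives the reverse of \eqref{directest} for every $q_1>1/2$. When $p>2$, that inequality fails for $q_1\le1/2$. Indeed, let $F=K_x^{2/p}$ with $0<x<1$. Then $|F|^{p-2}F=K_x\conj{K_x^{1-2/p}}$, and the reproducing property gives $\Lambda F=(1-x^2)^{2-4/q}K_x$. As $x\to1$, the quantity $\|F\|_{H^{p_1}}^{p-1}=\|(1-xz)^{-4/q}\|_{H^{q_1}}$ is $O((1-x)^{2-4/q})$ if $q_1=1/2$, and $o((1-x)^{2-4/q})$ if $q_1<1/2$. On the other hand, $\|K_x\|_{H^{1/2}}\to\infty$ and $\|K_x\|_{H^{q_1}}\ge1$.

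\section{Sharpness of the Exponent $q/4$}

In this section we show that Theorem \ref{direct} cannot be extended when $p<2$. For such $p$, put $\alpha=2/p-1$. Let $\mathcal Z$ be the set of functions $f$ that are analytic and zero-free in $\conj\D$ and satisfy $f(0)=1$. Powers of such functions are normalized to equal $1$ at the origin. For $v\in H^\infty$ let $T_vu=\bp(u\conj v)$. On $A^2$ this is the adjoint of multiplication by $v$, so $T_{v_1v_2}=T_{v_1}T_{v_2}$. For $f\in\mathcal Z$ define
\[
\kappa(f)=\Lambda(f^{2/p})=T_{f^{-\alpha}}f .
\]

\begin{lemma}\label{step}
Let $p<2$. Suppose either that $1/2<s<q/4$ and $0<t<\infty$, or that $s=q/4$ and $t=1/2$. For each polynomial $f\in\mathcal Z$ and each $\epsilon>0$, there is a polynomial $\tilde f\in\mathcal Z$ with
\[
\|\tilde f-f\|_{A^2}<\epsilon,\qquad\|\kappa(\tilde f)-\kappa(f)\|_{H^s}<\epsilon,\qquad\|\tilde f\|_{H^t}>1/\epsilon .
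\]
\end{lemma}

\begin{proof}
Let $\chi(z)=(1+z)^2/(1-z)^2$. Since $\chi$ is nonconstant and $\chi(0)=1$, we can fix $\gamma$ with $1<\gamma<M_t(\chi,1/2)$. It is enough to obtain $\|\tilde f\|_{H^t}>\gamma\|f\|_{H^t}$ in place of the third inequality, because that statement can be applied finitely many times with a smaller $\epsilon$.

For $0<c\le4$ and $1/2\le x<1$, put
\[
\psi(z)=1+\frac{cxz}{(1-xz)^2}.
\]
The Koebe function $z/(1-z)^2$ omits $(-\infty,-1/4]$ in $\D$, so $\psi\in\mathcal Z$. For $N>\deg f$ let $\psi_N(z)=\psi(z^N)$ and $f_N=f\psi_N\in\mathcal Z$. As $N\to\infty$,
\begin{equation}\label{limits}
\|f_N-f\|_{A^2}\to0,\qquad\|f_N\|_{H^t}\to\|f\|_{H^t}\|\psi\|_{H^t}.
\end{equation}
The first limit follows from bounded convergence. The second holds because $\int_\T g_1(z)g_2(z^N)\,dm\to\int_\T g_1\,dm\int_\T g_2\,dm$ for continuous $g_1$ and $g_2$.

To compute $\kappa(f_N)$, set
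\[
E_N=\frac cN\Bigl(\frac{zf}{1-xz^N}\Bigr)'=f\cdot(\psi_N-1)+e_N,
\qquad e_N=\frac cN\,\frac{(zf)'}{1-xz^N}.
\]
The operator $T_{z^N}$ sends $(z^{n+1})'$ to $(z^{n+1-N})'$ if $n\ge N$, and to $0$ if $0\le n<N$. Since $\deg f<N$ and $E_N=\frac cN\sum_{j\ge0}x^j(z^{jN+1}f)'$, it follows that
\[
T_{z^N}f=0,\qquad T_{z^N}E_N=xE_N .
\]
The Taylor coefficients of $\psi^{-\alpha}$ are real and absolutely summable. Hence $T_{\psi_N^{-\alpha}}$ fixes $f$ and multiplies $E_N$ by $\psi(x)^{-\alpha}$. As $f_N=f+E_N-e_N$, we find that
\[
\kappa(f_N)-\kappa(f)=T_{f^{-\alpha}}\bigl[\psi(x)^{-\alpha}E_N-T_{\psi_N^{-\alpha}}e_N\bigr].
\]
By Lemma \ref{upper}, the operator $T_{f^{-\alpha}}$ is bounded on $H^s$, and
\begin{equation}\label{supbound}
\|T_vu\|_{H^s}\le C\|u\|_{H^\infty}\|v\|_{H^\infty}.
\end{equation}
Now $\|e_N\|_{H^\infty}\to0$, while
\[
\psi(x)\ge\frac c{9(1-x)^2},\qquad
\|\psi_N-1\|_{H^s}=\|\psi-1\|_{H^s}\le Cc(1-x)^{1/s-2}.
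\]
Since $\alpha>0$ and $1-\alpha=2/q$, we conclude that
\begin{equation}\label{increment}
\limsup_{N\to\infty}\|\kappa(f_N)-\kappa(f)\|_{H^s}\le C_f\,c^{2/q}(1-x)^{1/s-4/q},
\end{equation}
with $C_f$ independent of $c$ and $x$.

We choose $c$ and $x$ so that the right side of \eqref{increment} is less than $\epsilon$ and $\|\psi\|_{H^t}>\gamma$. If $s<q/4$, take $c=4$ and $x$ close to $1$. Then $\psi(z)=\chi(xz)$, so $\|\psi\|_{H^t}\ge M_t(\chi,1/2)>\gamma$. If $s=q/4$ and $t=1/2$, first take $c$ small and then $x$ close to $1$. This works because the Koebe function is not in $H^{1/2}$.

By \eqref{limits} and \eqref{increment}, the function $f_N$ satisfies the three required strict inequalities for large $N$. Its Taylor polynomials converge uniformly on $\conj\D$, so they eventually lie in $\mathcal Z$, and their powers of order $-\alpha$ converge uniformly too. By \eqref{supbound}, one of these polynomials serves as $\tilde f$.
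\end{proof}

\begin{theorem}\label{counter}
Let $1<p<2$.
\begin{enumerate}
\item[(i)] There is a nonzero $k\in A^q$, belonging to $H^{s}$ for all $s<q/4$, whose extremal function belongs to no space $H^r$ with $r>0$.
\item[(ii)] There is a nonzero $k\in A^q\cap H^{q/4}$ whose extremal function is not in $H^{p/4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $s_n\in(1/2,q/4)$ increase to $q/4$, and let $t_n=1/n$. For (ii), let $s_n=q/4$ and $t_n=1/2$. Let $O_n$ be the set of $f\in A^2$ with $n<\|f\|_{H^{t_n}}\le\infty$. By lower semicontinuity, $O_n$ is open in $A^2$.

Start with $f_0=1$ and the closed ball $D_0$ of radius $1$ about $f_0$ in $A^2$. Lemma \ref{step} gives, inductively, polynomials $f_n\in\mathcal Z$ and closed balls $D_n$ about $f_n$, of positive radius at most $2^{-n}$, such that
\[
D_n\subset D_{n-1}\cap O_n,\qquad\|\kappa(f_n)-\kappa(f_{n-1})\|_{H^{s_n}}<2^{-n}.
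\]
Then $f_n$ converges in $A^2$ to some $f\in\bigcap O_n$. Since $f(0)=1$, Hurwitz's theorem shows that $f$ has no zeros. Let $F=f^{2/p}$. The functions $f_n^{2/p}$ tend to $F$ pointwise, and their $A^p$ norms tend to that of $F$, so they converge in $A^p$. Hence $\kappa(f_n)\to k=\Lambda F$ in $A^q$, and $F/\|F\|_{A^p}$ is the extremal function for $k$.

If $s\le s_n$ for all large $n$, then $\{\kappa(f_n)\}$ is a Cauchy sequence in $H^s$, so $k\in H^s$. If $t\ge t_n$ for all large $n$, then $f\notin H^t$, so $F\notin H^{pt/2}$. This proves both parts.
\end{proof}

We can now state our results together.

\begin{theorem}\label{main}
Let $1<p<\infty$, $0<q_1<\infty$ and $p_1=(p-1)q_1$. Suppose that $q_1>q/4$ if $p\le2$, and that $q_1>q/2$ if $p>2$. Let $F$ be the $A^p$ extremal function for a nonzero $k\in A^q$. Then $F\in H^{p_1}$ if and only if $k\in H^{q_1}$, and
\[
C_1\frac{\|k\|_{H^{q_1}}}{\|k\|_{A^q}}\le\|F\|_{H^{p_1}}^{p-1}\le C_2\frac{\|k\|_{H^{q_1}}}{\|k\|_{A^q}},
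\]
with positive constants depending only on $p$ and $q_1$. If $p<2$ and $q_1\le q/4$, there is a nonzero $k\in A^q\cap H^{q_1}$ for which $F\notin H^{p_1}$.

In particular, whenever $p<2$ or $q_1\ge1$, the equivalence \eqref{equiv} holds for all kernels if and only if $q_1>q/4$.
\end{theorem}

\begin{proof}
If $p=2$, then $F=k/\|k\|_{A^2}$. Otherwise the hypothesis gives $q_1>1/2$, and we apply Theorem \ref{direct} and Lemma \ref{upper}(iii) with $\Lambda F=k/\|\phi\|$. The counterexamples are those of Theorem \ref{counter}. For the last assertion, note that $q/4<1$ when $p=2$ and $q/2<1$ when $p>2$.
\end{proof}

\section{Proofs of the Lemmas}\label{sec:lemmas}

It remains to prove Lemmas \ref{upper} and \ref{lower}. The first rests on maximal functions and area integrals.

\begin{definition}
For $\zeta\in\T$ and $\beta>1$, let $\Gamma_\beta(\zeta)=\{z\in\D:|\zeta-z|<\beta(1-|z|)\}$. For a function $\Psi$ on $\D$, put
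\[
N_\beta\Psi(\zeta)=\sup_{\Gamma_\beta(\zeta)}|\Psi|,\qquad
\mathcal A\Psi(\zeta)=\int_{\Gamma_2(\zeta)}|\Psi|\,d\sigma .
\]
We also write $\rho(z)=1-|z|^2$.
\end{definition}

\begin{refthm}[Hardy-Littlewood; Burkholder-Gundy-Silverstein \cite{BGS}]\label{maximal}
Let $0<r<\infty$ and fix $\beta>1$. If $f$ is analytic in $\D$, then $\|N_\beta f\|_{L^r}\le C\|f\|_{H^r}$. If also $f(0)$ is real, then $\|f\|_{H^r}\le C\|N_\beta(\Rp f)\|_{L^r}$.
\end{refthm}

\begin{refthm}[Calder\'on \cite{Calderon}; for the disc see \cite{Pav,F4}]\label{area}
If $0<\delta,r<\infty$ and $f\in H^{\delta r}$, then
$\|\mathcal A(|f|^{\delta-2}|f'|^2)\|_{L^r}\le C\|f\|_{H^{\delta r}}^\delta$.
\end{refthm}

\begin{refthm}[Luecking \cite{Luecking}; see also \cite{Ars}]\label{aperture}
Let $0<r<\infty$ and $\lambda>\max(1,1/r)$. For measurable $\Psi$, the function
\[
\zeta\mapsto\int_\D\Bigl(\frac{\rho(z)}{|\zeta-z|}\Bigr)^\lambda|\Psi(z)|\,d\sigma(z)
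\]
has $L^r(m)$ norm at most $C\|\mathcal A\Psi\|_{L^r}$.
\end{refthm}

Lemma \ref{upper} will follow from the next estimate. A criterion of a similar kind, involving first derivatives and valid for $r>1$, is \cite[Theorem 2.1]{F4}.

\begin{theorem}\label{projection}
If $1/2<r<\infty$ and $\Psi\in C^2(\conj\D)$, then
\[
\|\bp\Psi\|_{H^r}\le C\bigl(\|N_{12}\Psi\|_{L^r}+\|\mathcal A(\lap\Psi)\|_{L^r}\bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $\Psi$ is real, so that $\bp\Psi(0)$ is real. For $w\in\D$ we have
\[
\dbar\frac{\bar z}{1-\bar zw}=\frac1{(1-\bar zw)^2},\qquad
\partial\frac{\rho(z)}{1-\bar zw}=-\frac{\bar z}{1-\bar zw}.
\]
Two applications of the Cauchy-Green theorem therefore give
\[
\bp\Psi(w)=\int_\T\frac{\Psi(z)}{1-\bar zw}\,dm(z)-\int_\D\frac{\rho(z)\,\lap\Psi(z)}{1-\bar zw}\,d\sigma(z).
\]
So the harmonic function $U=2\Rp\bp\Psi-\bp\Psi(0)$ satisfies
\[
U(w)=\int_\T\frac{\rho(w)}{|1-\bar zw|^2}\Psi\,dm-\int_\D\rho(z)\frac{1-|zw|^2}{|1-\bar zw|^2}\,\lap\Psi\,d\sigma .
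\]
Put
\[
X=\frac{\rho(z)\rho(w)}{|1-\bar zw|^2},\qquad
\mathcal G=\log\frac1{1-X}=\log\Bigl|\frac{1-\bar zw}{z-w}\Bigr|^2 .
\]
By Green's formula, the Poisson integral above equals $\Psi(w)+\int_\D\mathcal G\,\lap\Psi\,d\sigma$. Since $1-|zw|^2=\rho(w)+|w|^2\rho(z)$, it follows that
\[
U(w)=\Psi(w)+\int_\D\Bigl[\mathcal G-X-\frac{|w|^2\rho(z)^2}{|1-\bar zw|^2}\Bigr]\lap\Psi\,d\sigma .
\]
The power series of $\mathcal G$ in $X$ shows that $0\le\mathcal G-X\le X^2(1+\mathcal G)$. Also $X\le2\rho(z)/|1-\bar zw|$. Hence
\begin{equation}\label{Ubound}
|U(w)|\le|\Psi(w)|+5\int_\D\frac{\rho(z)^2}{|1-\bar zw|^2}(1+\mathcal G)\,|\lap\Psi|\,d\sigma .
\end{equation}

Let $w_0\in\Gamma_2(\zeta)$, and let $w=(w_0+\xi)/(1+\bar w_0\xi)$ with $|\xi|=1/2$. Then $|w-w_0|\le2(1-|w_0|)$ and $1-|w|\ge(1-|w_0|)/3$, so $w\in\Gamma_{12}(\zeta)$. Consequently
\[
|\zeta-z|\le|1-\bar zw|+|\zeta-w|\le13|1-\bar zw|.
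\]
The mean of $U(w)$ over the circle $|\xi|=1/2$ is $U(w_0)$. By conformal invariance of $\mathcal G$, its mean over that circle is at most $\log4$ for every $z$. Averaging \eqref{Ubound} thus yields
\[
N_2U(\zeta)\le N_{12}\Psi(\zeta)+C\int_\D\frac{\rho(z)^2}{|\zeta-z|^2}\,|\lap\Psi|\,d\sigma .
\]
Theorem \ref{maximal} and Theorem \ref{aperture} with $\lambda=2$ complete the proof.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{upper}}]
If $\Psi_n\to\Psi$ in $L^1(\sigma)$, then $\bp\Psi_n\to\bp\Psi$ locally uniformly. The dilations of $u\conj v$ and of $|F|^{p-2}F$ converge in $L^{2r}(\sigma)$. So we may assume that $u$, $v$ and $F$ are analytic in $\conj\D$.

For $\Psi=u\conj v$ we have $\lap\Psi=u'\conj{v'}$, and so
\[
N_{12}\Psi\le N_{12}u\cdot N_{12}v,\qquad
\mathcal A(\lap\Psi)\le\mathcal A(|u'|^2)^{1/2}\mathcal A(|v'|^2)^{1/2}.
\]
Part (i) follows from Theorem \ref{projection}, H\"older's inequality, Theorem \ref{maximal}, and Theorem \ref{area} with $\delta=2$. Part (ii) follows in the same way, since there $v$ and $v'$ are bounded.

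For (iii), let $\Psi=(|F|^2+\epsilon)^{p/2-1}F$, where $\epsilon>0$ if $p\le3$ and $\epsilon=0$ if $p>3$. Then $\Psi\in C^2(\conj\D)$, we have $|\Psi|\le(|F|^2+\epsilon)^{(p-1)/2}$, and
\[
|\lap\Psi|\le C(|F|^2+\epsilon)^{(p-3)/2}|F'|^2\le C|F|^{p-3}|F'|^2 .
\]
Apply Theorems \ref{projection} and \ref{maximal}, and Theorem \ref{area} with $\delta=p-1$. If $p\le3$, let $\epsilon\to0$.
\end{proof}

For Lemma \ref{lower} we first replace $|B|^{-2a}$ by a smooth weight.

\begin{definition}
A real function $\varphi\in C^\infty(\conj\D)$ is \emph{admissible} if it is subharmonic in $\D$ and vanishes on $\T$. Then $\varphi\le0$, so $h\mapsto\bp(e^{-\varphi}h)$ is a bounded self-adjoint operator on $A^2$ that dominates the identity. Its inverse, a self-adjoint contraction of $A^2$, is denoted by $R_\varphi$ or $R$.
\end{definition}

The function $RK_w$ is the reproducing kernel at $w$ for the weight $e^{-\varphi}$. The subharmonicity used below to estimate it is a form of Kato's inequality \cite{Kato}. Its use in weighted $\dbar$ problems goes back to Berndtsson \cite{Bern}.

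\begin{theorem}\label{kernel}
Let $\varphi$ be admissible.
\begin{enumerate}
\item[(i)] For $g\in H^2$ we have $\|Rg\|_{H^2}\le\|g\|_{H^2}$.
\item[(ii)] For $w\in\D$ we have $RK_w\in C^\infty(\conj\D)$, and $|RK_w|\le|K_w|$ on $\conj\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be analytic in $\conj\D$, and consider the Dirichlet problem
\begin{equation}\label{pde}
\dbar(e^\varphi\partial V)=0\ \text{ in }\D,\qquad V=J\ \text{ on }\T .
\end{equation}
On the Sobolev space $W^{1,2}_0(\D)$ we have $\int|\partial V|^2d\sigma=\frac14\int|\nabla V|^2d\sigma$, so the form $\langle e^\varphi\partial V_1,\partial V_2\rangle$ is coercive there. The Lax-Milgram theorem gives a weak solution of \eqref{pde}. The equation can be written $\Delta V=-4\,\dbar\varphi\,\partial V$, and repeated use of boundary regularity for the Laplacian \cite[Theorem 8.13]{GT} shows that $V\in C^\infty(\conj\D)$.

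The function $\Phi=e^\varphi\partial V$ is analytic, and for every polynomial $h$,
\[
\langle e^{-\varphi}\Phi-J',h\rangle=\int_\D\partial\bigl((V-J)\conj h\bigr)\,d\sigma=0 .
\]
Therefore
\begin{equation}\label{Rformula}
R(J')=e^\varphi\partial V\in C^\infty(\conj\D).
\end{equation}

Next let $V\in C^\infty(\conj\D)$ be any function for which $\Phi=e^\varphi\partial V$ is analytic. Put $M=e^\varphi|V|^2$ and $Y=\dbar(e^\varphi V)$. Then $\partial M=\Phi\conj V+V\conj Y$, and
\[
\partial Y=\dbar(\Phi+e^\varphi V\partial\varphi)=Y\partial\varphi+e^\varphi V\lap\varphi .
\]
Since $\dbar V+V\dbar\varphi=e^{-\varphi}Y$, these formulas give
\begin{equation}\label{bochner}
\lap M=e^{-\varphi}\bigl(|\Phi|^2+|Y|^2\bigr)+M\lap\varphi .
\end{equation}
Hence $|\partial M|^2\le2|V|^2(|\Phi|^2+|Y|^2)\le2M\lap M$, and for $\epsilon>0$,
\[
\lap\sqrt{M+\epsilon}=\frac{2(M+\epsilon)\lap M-|\partial M|^2}{4(M+\epsilon)^{3/2}}\ge0 .
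\]
Letting $\epsilon\to0$, we see that $e^{\varphi/2}|V|$ is subharmonic.

To prove (i), let $u$ be a polynomial, solve \eqref{pde} with $J=zu$, and write $\Phi=R((zu)')=(z\tilde u)'$ with $\tilde u$ analytic. By \eqref{bochner}, $|\Phi|^2\le\lap M$. Parseval's identity and Green's formula give
\[
\|\tilde u\|_{H^2}^2=\int_\D|\Phi|^2\log\frac1{|z|^2}\,d\sigma\le\int_\T M\,dm-M(0)\le\|u\|_{H^2}^2 .
\]
For $g\in H^2$, self-adjointness and \eqref{pairing} now yield
\[
|\langle Rg,(zu)'\rangle|=|\langle g,(z\tilde u)'\rangle|\le\|g\|_{H^2}\|u\|_{H^2}.
\]
The pairing on the left is the $\ell^2$ inner product of the Taylor coefficients of $Rg$ and $u$. This proves (i).

The smoothness in (ii) follows from \eqref{Rformula}. For the inequality, first take $w=0$, and let $V$ solve \eqref{pde} with $J=z$. Fix $\zeta\in\T$ and put
\[
V_1=\bar\zeta V+\zeta\bar z-2,\qquad H=2-2\Rp(\bar\zeta z).
\]
Then $e^\varphi\partial V_1=\bar\zeta R1$ is analytic, so $e^{\varphi/2}|V_1|$ is subharmonic. On $\T$ we have $V_1=-H$, and $H$ is nonnegative and harmonic. By the maximum principle,
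\[
e^{\varphi/2}|V_1|\le H\quad\text{on }\conj\D .
\]
At $\zeta$, both $V_1$ and its tangential derivative vanish. Since $H(x\zeta)=2(1-x)$ and $\varphi(\zeta)=0$, the radial derivative of $V_1$ at $\zeta$ has modulus at most $2$. Thus $|R1(\zeta)|=|\partial V_1(\zeta)|\le1$. As $\zeta$ was arbitrary, $|R1|\le1$ on $\conj\D$.

For general $w$, let $\tau(z)=(w-z)/(1-\bar wz)$. Then $\varphi\circ\tau$ is admissible. The map $\mathcal Uh=\tau'\cdot(h\circ\tau)$ is unitary on $A^2$, and a change of variables shows that $R_\varphi\,\mathcal U=\mathcal UR_{\varphi\circ\tau}$. Since $\mathcal U1=\tau'$ is a nonzero multiple of $K_w$, we get
\[
R_\varphi K_w=K_w\cdot\bigl((R_{\varphi\circ\tau}1)\circ\tau\bigr),
\]
and (ii) follows.
\end{proof}

We pass from $H^2$ to $H^t$ by means of atoms. For $1/2<t\le1$, a \emph{$t$-atom} is a function $b$ on $\T$, supported on an arc $I$, with $|b|\le m(I)^{-1/t}$ and $\int_\T b\,dm=0$.

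\begin{refthm}[Coifman \cite{Coifman}; see also \cite{CW}]\label{atoms}
Let $1/2<t\le1$ and $g\in H^t$. There are $t$-atoms $b_j$ and scalars $\lambda_j$ such that $g=g(0)+\sum\lambda_jb_j$ in the sense of distributions on $\T$, and $\sum|\lambda_j|^t\le C\|g\|_{H^t}^t$.
\end{refthm}

\begin{proof}[{\bf Proof of Lemma \ref{lower}}]
We first show that
\begin{equation}\label{Rbound}
\|R_\varphi g\|_{H^t}\le C\|g\|_{H^t}
\end{equation}
for every admissible $\varphi$ and every polynomial $g$, with $C$ depending only on $t$.

For $w\in\D$ let $L_w(z)=\int_0^1(RK_w)(xz)\,dx$. Then $L_w\in C^\infty(\conj\D)$ and $(zL_w)'=RK_w$. For $b\in L^2(m)$, equation \eqref{pairing} gives
\begin{equation}\label{rep}
(RSb)(w)=\langle Sb,RK_w\rangle=\int_\T b\,\conj{L_w}\,dm .
\end{equation}
We have $|1-\xi|\le2|1-x\xi|$ for $|\xi|\le1$ and $0\le x\le1$, so Theorem \ref{kernel}(ii) implies $|L_w|\le4|K_w|$. Since $zL_w'=RK_w-L_w$, it follows that
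\begin{equation}\label{Lprime}
|L_w'(z)|\le5|z-w|^{-2},\qquad z\in\T .
\end{equation}

Let $b$ be a $t$-atom on an arc $I$ with center $\zeta_I$. Let $3I$ be the concentric arc of three times the length, or $\T$ if $m(I)\ge1/3$. By H\"older's inequality and Theorem \ref{kernel}(i),
\[
\int_{3I}|RSb|^t\,dm\le m(3I)^{1-t/2}\|b\|_{L^2}^t\le3 .
\]
Because $b$ has mean zero, we may replace $L_w$ by $L_w-L_w(\zeta_I)$ in \eqref{rep}. Using \eqref{Lprime} and letting $w\to\zeta$ radially, we get
\[
|RSb(\zeta)|\le C\,m(I)^{2-1/t}\,|\zeta-\zeta_I|^{-2}
\]
for almost every $\zeta\notin3I$. Since $2t>1$, the integral of $|RSb|^t$ over $\T\setminus3I$ is at most $C$. Thus $\|RSb\|_{H^t}\le C$.

Now decompose $g$ as in Theorem \ref{atoms}. As $L_w$ is smooth, \eqref{rep} gives
\[
Rg(w)=g(0)\,R1(w)+\sum_j\lambda_j(RSb_j)(w),\qquad w\in\D .
\]
Since $t\le1$ and $|R1|\le1$, we obtain $\|Rg\|_{H^t}^t\le|g(0)|^t+C\sum|\lambda_j|^t$. This proves \eqref{Rbound}.

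Finally, let $B$, $f$ and $g$ be as in the lemma. Let $B_n$ be the partial products of $B$, with $B_n=B$ if $B$ is finite, and put
\[
\varphi_n=a\log\frac{|B_n|^2+1/n}{1+1/n}.
\]
These functions are admissible, $e^{-\varphi_n}\le|B|^{-2a}$, and $e^{-\varphi_n}\to|B|^{-2a}$ off the zeros of $B$. By the definition of $g$,
\[
R_{\varphi_n}g-Bf=R_{\varphi_n}\bp\bigl[(|B|^{-2a}-e^{-\varphi_n})Bf\bigr].
\]
The function in brackets tends to $0$ almost everywhere and is dominated by the bounded function $|B|^{1-2a}|f|$. Since each $R_{\varphi_n}$ is a contraction of $A^2$, it follows that $R_{\varphi_n}g\to Bf$ in $A^2$. By \eqref{Rbound},
\[
\|f\|_{H^t}=\|Bf\|_{H^t}\le\liminf_{n\to\infty}\|R_{\varphi_n}g\|_{H^t}\le C\|g\|_{H^t}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ars} M. Arsenovi\'c, \emph{Embedding derivatives of $\mathcal M$-harmonic functions into $L^p$ spaces}, Rocky Mountain J. Math. \textbf{29} (1999), 61--76.

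\bibitem{Bern} B. Berndtsson, \emph{Weighted estimates for $\bar\partial$ in domains in $\mathbb C$}, Duke Math. J. \textbf{66} (1992), 239--255.

\bibitem{BGS} D. L. Burkholder, R. F. Gundy, and M. L. Silverstein, \emph{A maximal function characterization of the class $H^p$}, Trans. Amer. Math. Soc. \textbf{157} (1971), 137--153.

\bibitem{Calderon} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{CPC} C. P. Calder\'on, \emph{On commutators of singular integrals}, Studia Math. \textbf{53} (1975), 139--174.

\bibitem{Coifman} R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. \textbf{51} (1974), 269--274.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

\bibitem{Duren} P. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

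\bibitem{DS} P. Duren and A. Schuster, \emph{Bergman spaces}, American Mathematical Society, Providence, RI, 2004.

\bibitem{F1} T. Ferguson, \emph{Continuity of extremal elements in uniformly convex spaces}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2645--2653.

\bibitem{F2} T. Ferguson, \emph{Extremal problems in Bergman spaces and an extension of Ryabykh's theorem}, Illinois J. Math. \textbf{55} (2011), 555--573; arXiv:1301.7659.

\bibitem{F3} T. Ferguson, \emph{Extremal problems in Bergman spaces and an extension of Ryabykh's Hardy space regularity theorem for $1<p<\infty$}, Indiana Univ. Math. J. \textbf{66} (2017), 259--274; arXiv:1502.01731.

\bibitem{F4} T. Ferguson, \emph{Bergman and Szeg\H{o} projections, extremal problems, and square functions}, arXiv:1909.09666 (2019).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

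\bibitem{HS} H. Helson and D. Sarason, \emph{Past and future}, Math. Scand. \textbf{21} (1967), 5--16.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{KS} D. Khavinson and M. Stessin, \emph{Certain linear extremal problems in Bergman spaces of analytic functions}, Indiana Univ. Math. J. \textbf{46} (1997), 933--974.

\bibitem{Luecking} D. H. Luecking, \emph{Embedding derivatives of Hardy spaces into Lebesgue spaces}, Proc. London Math. Soc. (3) \textbf{63} (1991), 595--619.

\bibitem{NN} J. Neuwirth and D. J. Newman, \emph{Positive $H^{1/2}$ functions are constants}, Proc. Amer. Math. Soc. \textbf{18} (1967), 958.

\bibitem{Pav} M. Pavlovi\'c, \emph{On the Littlewood-Paley $g$-function and Calder\'on's area theorem}, Expo. Math. \textbf{31} (2013), 169--195.

\bibitem{Pich} S. K. Pichorides, \emph{On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov}, Studia Math. \textbf{44} (1972), 165--179.

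\bibitem{Ryabykh} V. G. Ryabykh, \emph{Extremal problems for summable analytic functions}, Sibirsk. Mat. Zh. \textbf{27} (1986), no.~3, 212--217 (in Russian).

\bibitem{Shapiro} H. S. Shapiro, \emph{Topics in approximation theory}, Lecture Notes in Mathematics, vol.~187, Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
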